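\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Px}{P^\xi}
\newcommand{\Ex}{E^\xi}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Almost sure two-point localization for branching random walk\\[1mm] up to the double-exponential threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We study a branching random walk on $\Z^d$ with i.i.d.\ random branching rates. Under a regularity condition on their tail, we show that if the tail is heavier than double-exponential, then almost surely two sites hold all but a vanishing fraction of the particles at all late times. This covers every Weibull law and every Pareto law, including those for which the system explodes. The threshold is sharp and the number two cannot be reduced. In the Pareto case we also find the exact exponent of the remaining fraction. The main step is a thinning argument, which shows that three sites cannot have comparable large populations without requiring asymptotics for any of them.
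\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Attach to the sites of $\Z^d$ i.i.d.\ non-negative random variables $\xi(z)$, called the potential, and place one particle at the origin. Each particle independently jumps to each neighbouring site at rate $1$ and, while at $z$, gives birth to a new particle at rate $\xi(z)$. The model goes back to G\"artner and Molchanov~\cite{GM90}; see~\cite{K20} for a survey. We ask how many sites are needed to accommodate nearly all of the population.

The expected number of particles given $\xi$ solves the parabolic Anderson model (PAM) $\partial_tu=\Delta u+\xi u$, where $\Delta f(z)=\sum_{y\sim z}(f(y)-f(z))$. For Pareto potentials of index $\alpha>d$, K\"onig, Lacoin, M\"orters and Sidorova~\cite{KLMS09} proved that $u$ concentrates on one site with high probability and on two sites almost surely. The second statement is known as the \emph{two cities theorem}. The first was extended to Weibull potentials in~\cite{ST14,FM14}. For double-exponential tails, single sites have to be replaced by larger islands~\cite{GKM07,BKS18}.

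The particle system can behave quite differently from its expectation. For Pareto potentials with $\alpha>d$, Ortgiese and Roberts described it by a system of growing lilypads~\cite{OR16,OR18}, and then proved that it concentrates on one site with high probability~\cite[Theorem~1.1]{OR17}. They left the almost sure behaviour open. We determine that behaviour for a class of potentials that runs from Pareto tails of any index up to the double-exponential tail, where localization on finitely many sites stops.

\subsection{Main results}

Write $\Prob$ for the law of $\xi$ and $\Px_y$ for the law of the system given $\xi$, started from one particle at $y$. Let $\P$ be the joint law of $\xi$ and the system started from the origin. Let $N(z,t)$ be the number of particles at $z$ at time $t$, let $N(t)=\sum_zN(z,t)$, and let
\[N_1(t)\ge N_2(t)\ge\cdots\]
be the numbers $N(z,t)$ in decreasing order. Put $T_n=\inf\{t:N(t)\ge n\}$ and $\zeta=\lim_nT_n\in(0,\infty]$. Thus $\zeta$ is the explosion time.

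We always assume that
\[\Lambda(x)=-\log\Prob(\xi(0)>x)\]
is finite for all $x$ and continuously differentiable for large $x$. Our regularity condition is
\begin{equation}\tag{R}\label{R}
\liminf_{x\to\infty}x\Lambda'(x)>0\qquad\text{and}\qquad \log\big(x\Lambda'(x)\big)=o(\Lambda(x)).
\end{equation}
It holds for Pareto tails $\Lambda(x)=\alpha\log x$, for Weibull tails $\Lambda(x)=x^\gamma$ and for $\Lambda(x)=\exp(x^\gamma)$, with any $\alpha,\gamma>0$. It also holds for Gaussian and log-normal tails.

\begin{thm}\label{main}
Suppose that \eqref{R} holds and $\Lambda'(x)/\Lambda(x)\to0$ as $x\to\infty$.
\begin{enumerate}[(i)]
\item $\P$-almost surely,
\[\lim_{t\uparrow\zeta}\frac{N_1(t)+N_2(t)}{N(t)}=1\qquad\text{and}\qquad\liminf_{t\uparrow\zeta}\frac{N_1(t)}{N(t)}=\frac12.\]
\item For each $\delta>0$, $\P\big(t<\zeta,\ N_1(t)<(1-\delta)N(t)\big)\to0$ as $t\to\infty$. Moreover $N_1(T_n)/n\to1$ in probability as $n\to\infty$.
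\item Suppose that $\Prob(\xi(0)>x)=x^{-\alpha}$ for $x\ge1$, with any $\alpha>0$. Then almost surely
\[1-\frac{N_1(t)+N_2(t)}{N(t)}=(\log N(t))^{-d/\alpha+o(1)}\quad\text{as }t\uparrow\zeta,\]
with $\zeta=\infty$ if $\alpha\ge d$ and $\zeta<\infty$ if $\alpha<d$.
\end{enumerate}
\end{thm}

The double-exponential tail $\Lambda(x)=e^{x/\rho}$ has $\Lambda'/\Lambda=1/\rho$. From this point on, no fixed number of sites suffices.

\begin{thm}\label{converse}
Suppose that $\Lambda'(x)/\Lambda(x)\to1/\rho\in(0,\infty]$. Then $\zeta=\infty$ almost surely. For every $K\ge1$ there is $\delta>0$ such that, almost surely, the set of times $t$ with
\[N_1(t)+\dots+N_K(t)<(1-\delta)N(t)\]
has lower density at least $\delta$. In particular $(N_1(t)+\dots+N_K(t))/N(t)$ does not tend to $1$ in probability.
\end{thm}

So among potentials that satisfy \eqref{R} and for which $\Lambda'/\Lambda$ has a limit in $[0,\infty]$, the two cities theorem holds if and only if that limit is zero.

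\begin{remark}\emph{Comparison with earlier work.}
The main theorem of~\cite{OR17} is the first statement in Theorem~\ref{main}(ii) for Pareto tails with $\alpha>d$. Part (i) is the particle version of the theorem of~\cite{KLMS09}, for a much larger class of potentials. For $\alpha<d$ it has no counterpart for the PAM, whose solution is then infinite~\cite{GM90}. We do not know whether \eqref{R} can be dropped; it excludes lattice distributions and slowly varying tails, for example.
\end{remark}

\subsection{Thinning and the many-to-one formula}

We use the standard coupling of the systems for all potentials. Each individual lives forever and carries a random walk and a unit rate Poisson process on $(0,\infty)^2$, all independent. An atom $(u,x)$ creates a child with \emph{mark} $x$, at the parent's position, when the parent has age $u$. Among the ancestors of an individual we count the individual itself, but not the root. An individual is a \emph{particle} if each of its ancestors has a mark no larger than the potential at that ancestor's birthplace.

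The particles form the branching random walk, and the set of particles increases with $\xi$. The \emph{path} of a particle starts at time $0$ and follows its ancestral line. The \emph{descendants} of a particle alive at time $t$ are the particle itself and those that stem from its births after $t$. We write $(\F_t)$ for the natural filtration of the particle system.

Given $\xi$ and the genealogy and paths of all particles, their marks are independent and uniform on the permitted intervals. This gives the \emph{thinning property}: if $\xi(y)$ is multiplied by $p\in(0,1)$, a particle with $n$ ancestors born at $y$ remains a particle with conditional probability $p^n$.

We also use the many-to-one formula (see~\cite[Section~1.3]{OR17}). If $X$ is a simple random walk with generator $\Delta$, then the expected number of particles at time $t$ with paths in a measurable set $E$ is
\[\Ex_y\Big[e^{\int_0^t\xi(X(u))\,du};\ (X(u))_{u\le t}\in E\Big].\]

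\subsection{Outline of the proof and layout of the paper}

We measure time by the size of the population, and study the period in which $\log N$ grows from $L$ to $2L$. This lets us treat light tails and exploding systems together. During this period the system explores a region of radius $L^{1+o(1)}$, which contains a few well separated peaks of the potential.

After some simple estimates in Section~\ref{simple}, we show in Section~\ref{settle} that most particles are \emph{settled}. This means that they sit at the best peak that their path has visited, and have many ancestors born there.

Section~\ref{ties} contains the main idea. By thinning, a tiny decrease of $\xi(y)$ removes almost all particles settled at $y$. It has no effect on particles that have avoided $y$. Hence only a very short interval of values of $\xi(y)$ can make the population settled at $y$ comparable to that at a lower peak. Applying this twice shows that a tie between three peaks is too unlikely to occur at any time. Section~\ref{apply} completes the proof of Theorem~\ref{main}, and Section~\ref{light} proves Theorem~\ref{converse}.

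Excluding three-way ties is also the strategy of~\cite{KLMS09}, where the competing masses are described by an explicit functional. Conditioning on the first arrivals at a site, and comparing the population there with the population nearby, are taken from~\cite{OR17}. Ranking peaks by local eigenvalues is familiar from the PAM~\cite{FM14,BKS18}.

\subsection{Some definitions}

Let $|\cdot|$ be the $\ell^1$-norm and $B(x,R)$ the closed ball in $\Z^d$. For finite $D\subset\Z^d$, let $\lambda(D)$ be the largest eigenvalue of $\Delta+\xi$ on $D$ with zero boundary conditions. It satisfies $\max_D\xi-2d\le\lambda(D)\le\max_D\xi$.

Freeze each particle when it first reaches $y$, and let $\theta_1(y)\le\theta_2(y)\le\cdots$ be the times of these \emph{arrivals}. Let $\G_y$ be generated by this frozen system, without marks, and by $(\xi(z))_{z\ne y}$. Then $\G_y$ is independent of $\xi(y)$. Given $\G_y$ and $\xi$, the arrivals start independent systems with law $\Px_y$.

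Fix a sufficiently small $\eps>0$ and let $L$ be large depending on $\eps$. Constants $C$ depend on $d$ and the law of $\xi$, but not on $\eps$. An event holds \emph{typically} if its complement has probability $O(L^{-c})$ for some $c=c(\eps)>0$. Put $\sigma(\ell)=T_{\lceil e^\ell\rceil}$, define $q_\beta$ by $\Lambda(q_\beta)=\beta d\log L$, and set
\begin{gather*}
a=q_{1-5\eps},\qquad b=q_{1-4\eps},\qquad A=q_{1+2\eps},\qquad g=(b-a)/2,\\
B=B(0,L^{1+\eps}),\qquad r=L^{9/10},\qquad k=L^{7/10},\qquad h=1/A.
\end{gather*}
For $0<\beta<\beta'$ we have
\begin{equation}\label{quant}
\log\frac{q_{\beta'}}{q_\beta}=\int_{q_\beta}^{q_{\beta'}}\frac{d\Lambda(x)}{x\Lambda'(x)},\qquad \log\frac{\beta'}\beta=\int_{q_\beta}^{q_{\beta'}}\frac{\Lambda'(x)}{\Lambda(x)}\,dx.
\end{equation}
Until Section~\ref{light} we assume the hypotheses of Theorem~\ref{main}. For fixed $\beta<\beta'$ they give
\begin{equation}\label{gaps}
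L^{-o(1)}\le\log(q_{\beta'}/q_\beta)\le C(\beta'-\beta)\log L,\qquad q_{\beta'}-q_\beta\to\infty.
\end{equation}
Since also $\log x=O(\Lambda(x))$, we have the following, which we use without comment:
\[a,g\to\infty,\qquad g\le A\le L^C,\qquad A/a\le L^{C\eps},\qquad A/g\le L^{C\eps}.\]

From Lemma~\ref{env} until the proof of Theorem~\ref{main}, \emph{we replace $\xi$ by $\xi\wedge10d$ outside $B$} and keep the same notation. This truncated system does not explode, and it agrees with the original one until a particle leaves $B$.

The set of \emph{peaks} is $\Pi=\{y\in B:\xi(y)>a\}$, so $\xi\le a$ off $\Pi$. For $y\in\Pi$ put $\lambda(y)=\lambda(B(y,r))$. Write $z\prec y$ if $\lambda(z)<\lambda(y)$, with equal values ordered lexicographically. Define
\[D_y=\Z^d\setminus\{z\in\Pi:y\prec z\},\qquad\Pi^+=\{y\in\Pi:\lambda(y)\ge b-2d\}.\]
A particle is \emph{settled} at $y\in\Pi$ at time $t$ if it is at $y$ at that time, its path up to time $t$ lies in $D_y$, and at least $k$ of its ancestors were born at $y$. Let $F_y(t)$ be the number of such particles.

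Finally, let $\tau$ be the first time that a particle is in $\Pi$. On $\{\tau<\infty\}$ put $t_j=\tau+jh$. Let $J=\lceil3LA/a\rceil\le L^{1+C\eps}$. We call $j\ge0$ \emph{relevant} if $\sigma(L)-2h\le t_j\le\sigma(2L)$.

\section{Some simple estimates}\label{simple}

The first three lemmas hold for any unbounded distribution of the potential.

\begin{lem}\label{grow}
\begin{enumerate}[(i)]
\item Let $D$ be finite with $m=\max_D\xi\ge10d$, and let $\phi\ge0$ be an eigenfunction for $\lambda(D)$ with $\max\phi=\phi(y)=1$. Start $n$ particles at $y$. With probability at least $1-8/n$, at every time $u\ge0$ at least $\frac n2e^{\lambda(D)u}$ particles have paths that have not left $D$.
\item There is $p_0>0$ with the following property. Start one particle at a site of potential $m\ge10d$. With probability at least $p_0$, at every time $u\ge80/m$ at least $e^{mu/2}$ particles have paths that have not left this site.
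\end{enumerate}
\end{lem}

\begin{proof}
(i) Sum $e^{-\lambda(D)u}\phi$ over the positions of the particles that have stayed in $D$. This gives a martingale started from $n$, whose jumps have size at most $e^{-\lambda(D)u}\le e^{-(m-2d)u}$. Its variance is at most
\[\int_0^\infty e^{-2(m-2d)u}(m+2d)ne^{mu}\,du=n\,\frac{m+2d}{m-4d}\le2n,\]
and Doob's inequality gives the claim.

(ii) The first $15$ events are births with probability at least $(5/6)^{15}$. Given this, they take time at most $30/m$ with probability at least $1/2$. Now apply (i) to a single site with $n=16$, and note that $\frac45(mu-30)\ge mu/2$ when $mu\ge80$.
\end{proof}

By following one shortest path, we see that a walk started at $x$ satisfies
\begin{equation}\label{run}
P_x(X(u)=z)\ge e^{-2d}(u/R)^R\qquad\text{if }u\le1\le R\text{ and }|x-z|\le R.
\end{equation}

\begin{lem}\label{local}
There is $c>0$ such that, for the system with potential $\xi\wedge10d$ and all large $u$, we have $\P(N(0,u)<e^u)\le\exp(-u^c)$.
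\end{lem}

\begin{proof}
Each assertion below fails with probability at most $\exp(-u^{c'})$ for some $c'>0$. The root makes its first $\lfloor\sqrt u\rfloor$ jumps before time $u/4$. In doing so it visits at least $u^{1/9}$ sites, because each block of $\lfloor u^{1/4}\rfloor$ steps has displacement at least $u^{1/9}$ with probability at least $1/2$.

For each of these sites $z$, consider the event that $\xi(z)\ge10d$ and that the root's first visit to $z$ produces the growth in Lemma~\ref{grow}(ii). Given only the root's jump chain, these events are independent with probabilities bounded below, so one of them occurs. Hence $N(z,u-1)\ge e^{2u}$ for some $|z|\le\sqrt u$. By \eqref{run}, each of these particles is independently at $0$ at time $u$ with probability at least $e^{-u/2}$. Chebyshev's inequality finishes the proof.
\end{proof}

In particular every $T_n$ is almost surely finite.

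\begin{lem}\label{noexp}
If $\Lambda(x)\ge d\log x$ for all large $x$, then $\zeta=\infty$ almost surely.
\end{lem}

\begin{proof}
The event $\{\max_{B(0,R)}\xi\le R\}$ has probability bounded below for large $R$. By the zero-one law it occurs for infinitely many integers $R$. For such $R$, the many-to-one formula for $\xi\wedge R$ bounds the probability that a particle leaves $B(0,R)$ by time $t$ by $e^{Rt}(2dt)^R/R!$. This tends to $0$, so only finitely many sites are visited by time $t$.
\end{proof}

We now pass to the truncated system.

\begin{lem}\label{env}
Typically the following hold.
\begin{enumerate}[(E1)]
\item $\xi\le A$ everywhere.
\item $\#\Pi\le L^{7d\eps}$, and distinct peaks are at distance greater than $r$.
\item Every ball $B(x,L^{1-2\eps})\subset B$ contains a site with $\xi>q_{1-3\eps}$.
\item $\Px_y(N(y,L^{1/4})<L)\le1/L$ for every $y\in B$.
\end{enumerate}
\end{lem}

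\begin{proof}
Recall that $\Prob(\xi(0)>q_\beta)=L^{-\beta d}$. So (E1) fails with probability at most $CL^{-d\eps}$. The expected number of peaks is at most $CL^{6d\eps}$, and the expected number of pairs of peaks within distance $r$ is at most $CL^{-d/10+11d\eps}$. This gives (E2). A given ball violates (E3) with probability at most $\exp(-L^{d\eps}/C)$. By Lemma~\ref{local} and Markov's inequality, a given $y$ violates (E4) with probability at most $L\exp(-L^{c/4})$. Take a union bound over $B$.
\end{proof}

Suppose that (E1) holds and that $T$ is a finite stopping time. Let $W$ count the particles at time $T+u$ whose ancestral lines during $[T,T+u]$ have some specified property. Given $\F_T$, it is a sum of $N(T)$ independent terms. Each term is dominated by a Yule process of rate $A$ at time $u$, whose second moment is at most $2e^{2Au}$. Therefore
\begin{equation}\label{cheb}
\Px\Big(\big|W-\Ex[W\mid\F_T]\big|>Le^{Au}N(T)^{1/2}\ \Big|\ \F_T\Big)\le2L^{-2}.
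\end{equation}

\section{Most particles are settled at a peak}\label{settle}

The goal of this section is the following estimate.

\begin{prop}\label{settled}
Typically, every relevant $j$ satisfies
\[\sum_{y\in\Pi}F_y(t_j)\ge(1-4d/g)N(t_j).\]
\end{prop}

Throughout the section we fix a potential satisfying (E1)--(E4), and all bounds are uniform over such potentials. Since $b=a+2g$ and $g\to\infty$,
\begin{equation}\label{tall}
\xi(y)\ge\lambda(y)\ge a+g+2d\qquad\text{for }y\in\Pi^+.
\end{equation}
We need two lemmas. The first locates our period in space and time, and disposes of particles that never find a high potential.

\begin{lem}\label{apriori}
Typically the following hold.
\begin{enumerate}[(i)]
\item Up to time $\sigma(2L)$, all particles stay in $B(0,L\log^4L)$.
\item $\tau\le\sigma(L/2)\le\sigma(L)-Lh/3$ and $\sigma(2L)\le\tau+3L/a$.
\item At every time $t\ge\sigma(L/2)$, at most $\exp(-L^{1-\eps})N(t)$ particles have paths that have stayed in $\{\xi\le b\}$.
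\end{enumerate}
\end{lem}

The second says that few particles have been away from their best peak for long. Put $s_1=L^{3/4}h$ and $s_2=L^{4/5}h$. Call a particle \emph{stray} at time $t$ unless, for some $y\in\Pi^+$, its path up to time $t$ lies in $D_y$ and visits $y$ during $[t-s_2,t]$.

\begin{lem}\label{stray}
Typically, for every relevant $j$, at most $\exp(-L^{7/9})N(t_j-s_1)$ particles are stray at time $t_j-s_1$.
\end{lem}

We deduce the proposition before proving these lemmas.

\begin{proof}[Proof of Proposition~\ref{settled}]
Write $t=t_j$, $t'=t-s_1$ and $t''=t'-s_2$. By Lemma~\ref{apriori}(ii), typically every relevant $j$ has $j\le J$ and $t''\ge\sigma(L/2)\ge\tau$. So fix $j\le J$ with $jh\ge s_1+s_2$, which makes $t'$ and $t''$ stopping times. Each estimate below fails with probability $O(L^{-2})$, and this can be summed over $j$. We split the unsettled particles at time $t$ into three groups.

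\emph{Descendants of particles that are stray at time $t'$.} By Markov's inequality, their number is at most $L^2e^{As_1}$ times the number of stray particles. For relevant $j$, Lemma~\ref{stray} bounds this by $L^2\exp(L^{3/4}-L^{7/9})N(t)$.

\emph{Particles whose paths make at least $r$ jumps during $[t'',t]$.} Given $\F_{t''}$, their expected number is at most $N(t'')e^{(A+4d)(s_1+s_2)-r}$. By Markov's inequality there are at most $e^{-r/2}N(t)$ of them.

\emph{The others.} Such a particle has a path that stays in $D_y$ until $t'$ and visits $y$ during $[t'',t']$, for some $y\in\Pi^+$. By (E2) it meets no other peak during $[t'',t]$, so it stays in $D_y$ until $t$. It is therefore counted by the number $W$ of particles at time $t$ with the following properties:
\begin{itemize}
\item the path visits $\Pi^+$ during $[t'',t']$, first at $y$ say, and meets no other peak afterwards;
\item the path ends away from $y$, or fewer than $k$ ancestors are born at $y$ after that first visit.
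\end{itemize}

To bound $W$, start one particle at $y\in\Pi^+$ and run for a time $w\ge s_1$. Put $f(u)=\Ex_y[N(y,u)]$. Letting the walk rest at $y$ gives
\[f(w)\ge e^{(\xi(y)-2d)(w-u)}f(u)\qquad\text{for }u\le w,\]
as in~\cite[Lemma~2.2]{OR17}. Consider only particles that meet no other peak. Decomposing at the last exit from $y$ and using \eqref{tall}, the expected number that end away from $y$ is at most
\[\int_0^w2d\,f(u)e^{a(w-u)}\,du\le\frac{2d}g f(w).\]
By thinning with $p=1/2$, the expected number with fewer than $k$ ancestors born at $y$ is at most
\[2^ke^{w\max\{a,\,\xi(y)/2\}}\le2^ke^{-gw/2}f(w)\le\frac dgf(w),\]
because $gs_1\ge L^{3/4-C\eps}$.

Apply the branching property at the first visits to $\Pi^+$ during $[t'',t']$. These bounds give
\[\Ex[W\mid\F_{t''}]\le\frac{3d}g\,\Ex[N(t)\mid\F_{t''}].\]
Now use \eqref{cheb} for both $W$ and $N(t)$. When $N(t'')\ge e^{L/2}$, both errors are at most $e^{-L/5}N(t)$. Since $g\le L^C$, the three groups together contain at most $4dN(t)/g$ particles.
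\end{proof}

Both lemmas rest on a lower bound in terms of the arrivals at a peak. Put $\mu(y)=\lambda(y)$ for $y\in\Pi^+$, and $\mu(y)=\xi(y)-2d$ for the other peaks.

\begin{lem}\label{arrive}
Typically, for all $y\in\Pi$ and all $t\ge0$,
\[N(t)\ge\tfrac12e^{-\sqrt L}\sum_{i:\,\theta_i(y)\le t}e^{\mu(y)(t-\theta_i(y))}.\]
\end{lem}

\begin{proof}
Say that a particle started at $y$ \emph{thrives} if it has at least $e^{\mu(y)u-\sqrt L}$ descendants at every time $u\ge0$. Let $n=\lceil L^{1/20}\rceil$.

With probability $1-O(L^{-1/20})$ there are $n$ particles at $y$ at some stopping time no later than $\sqrt L/\xi(y)$. If $\xi(y)\le L^{1/10}$, this follows from (E4). Otherwise the first $n-1$ events are births with probability at least $1-2dn/\xi(y)$, and they take expected time at most $n/\xi(y)$.

From this stopping time, apply Lemma~\ref{grow}(i) with $D=B(y,r)$ if $y\in\Pi^+$, and with $D=\{y\}$ otherwise. In the first case the eigenfunction is indeed maximal at $y$: at a maximum $x$ the eigenvalue equation gives $\xi(x)\ge\lambda(y)>a$, so $x=y$ by (E2). Since $\mu(y)\le\xi(y)$, the particle thrives except with probability $p=O(L^{-1/20})$.

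The arrivals at $y$ thrive independently. The probability that, for some $i$, more than half of the first $i$ arrivals fail is at most $\sum_{i\ge1}2^ip^{i/2}=O(L^{-1/40})$. The weights $e^{\mu(y)(t-\theta_i(y))}$ are non-increasing in $i$. So outside this event, summation by parts shows that the thriving arrivals carry at least half of the sum in the lemma, for every $t$. Different arrivals have disjoint sets of descendants, and a union bound over $\Pi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{apriori}]
We use repeatedly that a non-negative supermartingale ever exceeds $L$ times its initial value with probability at most $1/L$.

(i) Let $M(u)$ be the largest potential of a site occupied at time $u$. For $m=10d\cdot2^i\le A$ with $i\ge0$, let $O_m$ be the Lebesgue measure of $\{u\le\sigma(2L):M(u)\ge m\}$. By Lemma~\ref{grow}(ii), from any stopping time at which $M\ge m$, the population reaches $e^{2L}$ within time $4L/m$ with conditional probability at least $p_0$. Repeating such attempts gives
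\[\Px(O_m>4Ln/m)\le(1-p_0)^n.\]
Take $n=\lceil\log^2L\rceil$. There are $O(\log L)$ values of $m$, and typically $\sigma(2L)\le2L$ by Lemma~\ref{local}. So typically
\[\int_0^{\sigma(2L)}(M(u)+4d)\,du\le14d\,\sigma(2L)+\sum_mmO_m\le CL\log^3L.\]
Since $\Delta e^{|\cdot|}\le4de^{|\cdot|}$, the process
\[\exp\Big(-\int_0^t(M(u)+4d)\,du\Big)\sum_ze^{|z|}N(z,t)\]
is a supermartingale, and (i) follows.

(ii) Let $\sigma_0=\sigma(L^{1-\eps})$. By (i), some $x\in B(0,L\log^4L)$ holds at least $\exp(L^{1-\eps})/\#B$ particles at time $\sigma_0$. By (E3) there is a peak $y_0\in B(x,L^{1-2\eps})$ with $\xi(y_0)>q_{1-3\eps}$. By \eqref{run}, each of these particles is independently at $y_0$ at time $\sigma_0+h$ with probability at least $\exp(-CL^{1-2\eps}\log L)$. So typically
\begin{equation}\label{found}
\tau\le\theta_1(y_0)\le\sigma_0+h.
\end{equation}
The process $e^{-At}N(t)$ is a supermartingale. Hence typically $N(\sigma(\ell)+u)\le2Le^{\ell+Au}$ for all $u\ge0$ and $\ell\in\{L^{1-\eps},L/2\}$. This gives $\sigma_0+h\le\sigma(L/2)\le\sigma(L)-Lh/3$. The bound on $\sigma(2L)$ follows from Lemma~\ref{arrive} at the peak hit at time $\tau$, which has $\mu\ge a-2d$.

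(iii) Let $N^-(t)$ count the particles in question, and put $b'=q_{1-3\eps}-2d$. The process $e^{-bt}N^-(t)$ is a supermartingale. Using also \eqref{found} and Lemma~\ref{arrive}, typically, for all $t\ge\sigma_0$,
\[\log N^-(t)\le2L^{1-\eps}+b(t-\sigma_0),\qquad\log N(t)\ge b'(t-\sigma_0)-2\sqrt L.\]
Eliminating $t-\sigma_0$ gives
\[\log\frac{N^-(t)}{N(t)}\le3L^{1-\eps}-\Big(1-\frac b{b'}\Big)\log N(t).\]
By \eqref{gaps} we have $1-b/b'\ge L^{-o(1)}$. So the right-hand side is at most $-L^{1-\eps}$ once $\log N(t)\ge L/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{stray}]
Fix $y\in\Pi^+$ and write $\lambda=\lambda(y)$. We first bound the spectrum of $\Delta+\xi$ on $D_y$ by a standard partition of unity (compare~\cite{BK01}).

Let $\chi$ be a tent function supported in $B(0,r/2)$ with $\sum_x\chi(x)^2=1$, so that $\sum_x(\chi(x+e)-\chi(x))^2\le Cr^{-2}$ for unit vectors $e$. For $f$ with finite support in $D_y$, put $f_x=\chi(\cdot-x)f$. Then $\sum_x\|f_x\|_2^2=\|f\|_2^2$, and expanding the quadratic forms gives
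\[\langle f,(\Delta+\xi)f\rangle\le\sum_x\langle f_x,(\Delta+\xi)f_x\rangle+Cr^{-2}\|f\|_2^2.\]
If the support of $f_x$ contains no peak, its term is at most $a\|f_x\|_2^2$. Otherwise the support lies in $B(z,r)$ for a peak $z\in D_y$, and the term is at most $\lambda(z)\|f_x\|_2^2$. So the spectrum is bounded above by $\lambda+Cr^{-2}$. Consequently, for all $x,z\in D_y$ and $u\le L$,
\begin{equation}\label{kernel}
\Ex_x\Big[e^{\int_0^u\xi(X(v))\,dv};\ X[0,u]\subset D_y,\ X(u)=z\Big]\le2e^{\lambda u}.
\end{equation}

Let $x\sim y$, and let $H$ be the hitting time of $\Pi\setminus\{y\}$. By (E2), a walk from $x$ needs at least $r-1$ jumps to reach this set, so
\[E_xe^{-gH}\le\Big(\frac{2d}{2d+g}\Big)^{r-1}\le e^{-r}.\]
Split at $H$ and use \eqref{tall} and \eqref{kernel}. For $u\le L$ this gives
\[\Ex_x\Big[e^{\int_0^u\xi(X(v))\,dv};\ X[0,u]\subset D_y\setminus\{y\},\ X(u)\in B\Big]\le e^{\lambda u}\big(e^{-gu}+2e^{-r}\#B\big).\]

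Now start one particle at $y$ and let $s_2\le w\le L$. Count the particles in $B$ at time $w$ whose paths stay in $D_y$ and avoid $y$ during $[w-s_2,w]$. Decomposing at the last exit from $y$, their expected number is at most
\begin{equation}\label{away}
4dL\,e^{\lambda w}\big(e^{-gs_2}+2e^{-r}\#B\big)\le e^{\lambda w}\exp(-L^{0.79}),
\end{equation}
because $gs_2\ge L^{4/5-C\eps}$.

Take $t=t_j-s_1$ with $j\le J$. Given $\xi$, this time is $\G_y$-measurable, and $t-\theta_i(y)\le Jh\le L$ for all $i$. Let $W_y$ count the stray particles in $B$ at time $t$ for which $y$ is the $\prec$-largest peak visited. By \eqref{away} and Markov's inequality given $\G_y$, with probability at least $1-L^{-2}$,
\[W_y\le L^2\exp(-L^{0.79})\sum_{i:\,\theta_i(y)\le t}e^{\lambda(t-\theta_i(y))}.\]
Typically this holds for all $j\le J$ and $y\in\Pi^+$. Lemma~\ref{arrive} then gives $\sum_yW_y\le\exp(-L^{0.78})N(t)$.

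For relevant $j$, Lemma~\ref{apriori} shows that $j\le J$, that $t\ge\sigma(L/2)$, and that all particles are in $B$ at time $t$. A stray particle counted by no $W_y$ has never visited $\Pi^+$, so its path has stayed in $\{\xi\le b\}$. Lemma~\ref{apriori}(iii) bounds the number of these particles.
\end{proof}

\section{Three peaks are never tied}\label{ties}

Put $\Gamma=\exp(L^{1/40})$. We say that several peaks are \emph{tied} at time $t$ if their values $F_y(t)$ are positive and within a factor $\Gamma$ of one another.

\begin{prop}\label{notie}
Typically there is no $j\le J$ such that three peaks are tied at time $t_j$.
\end{prop}

In this section we condition only on the set $\Pi$, which we assume satisfies (E2). The potentials at the peaks are then independent, and each has the law of $\xi(0)$ conditioned to exceed $a$. By (E2), $\lambda(z)$ does not depend on $\xi(y)$ for distinct peaks $y$ and $z$.

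For $S\subset\Pi\setminus\{y\}$, let $F^S_y(t)$ count the particles settled at $y$ at time $t$ whose paths have avoided $S$. The next lemma says that this number is unlikely to be close to any value chosen without looking at $\xi(y)$.

\begin{lem}\label{anti}
Let $y\in\Pi$ and $S\subset\Pi\setminus\{y\}$, and let $T$ and $m$ be $\G_y$-measurable. On the event $\{0\le T<\infty,\ 0<m<\infty\}$,
\[\P\big(\Gamma^{-2}m\le F_y^S(T)\le\Gamma^2m\ \big|\ \G_y\big)\le L^{-3/5}.\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{notie}]
The time $t_j$ is $\G_y$-measurable for every peak $y$, because $\tau\le\theta_1(y)$. If $y\in S$, then $F_z^S(t_j)$ is also $\G_y$-measurable. Indeed it involves only paths that avoid $y$, so the rank of $y$ plays no role in it.

Fix $j$ and distinct peaks $x,z,y$, and put $m=F_x^{\{y,z\}}(t_j)$. If $x\prec z\prec y$, then $F_x(t_j)=m$ and $F_z(t_j)=F_z^{\{y\}}(t_j)$. A tie with this ordering therefore implies both of the events
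\begin{align*}
E_z&=\{m>0,\ \Gamma^{-1}m\le F_z^{\{y\}}(t_j)\le\Gamma m\},\\
E_y&=\{m>0,\ \Gamma^{-1}m\le F_y(t_j)\le\Gamma m\}.
\end{align*}
The variable $m$ is measurable with respect to both $\G_y$ and $\G_z$, and $E_z\in\G_y$. Applying Lemma~\ref{anti} first at $y$ and then at $z$ gives $\P(E_y\cap E_z)\le L^{-6/5}$. There are at most $L^{1+C\eps}$ choices of $(j,x,z,y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{anti}]
Let $f(v)$ be the value of $F_y^S(T)$ when $\xi(y)$ is replaced by $e^v$. Here we keep $\Pi$, $T$, the other potentials, and all the walks and Poisson processes fixed. Raising $v$ enlarges both the set of particles and $D_y$, so $f$ is non-decreasing. Hence
\[I=\{v:\Gamma^{-2}m\le f(v)\le\Gamma^2m\}\]
is an interval. Put $V=\log\xi(y)$ and $\delta=L^{-2/3}$. We must bound the probability that $V\in I$.

The variable $V$ is independent of $(\G_y,I)$. Its density at $\log x$, for $x>a$, is $x\Lambda'(x)e^{\Lambda(a)-\Lambda(x)}$. By \eqref{R} this is at most $e^{\eps\Lambda(a)}\le L^{d\eps}$. The set of $v\in I$ with $v-\delta\notin I$ has length at most $\delta$, so
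\[\P(V\in I,\ V-\delta\notin I\mid\G_y)\le\delta L^{d\eps}.\]

If both $V$ and $V-\delta$ lie in $I$, then $f(V-\delta)\ge\Gamma^{-4}f(V)>0$. Condition on $\xi$ and on the whole particle system without its marks. This determines $T$ and $f(V)$, and includes $\G_y$. Every particle counted by $f(V-\delta)$ is counted by $f(V)$. Each of the latter has at least $k$ ancestors born at $y$, so it survives the thinning with probability at most $e^{-\delta k}$. Markov's inequality gives
\[\P(V\in I,\ V-\delta\in I\mid\G_y)\le\Gamma^4e^{-\delta k}=\exp(4L^{1/40}-L^{1/30}).\]
The two bounds sum to at most $L^{-3/5}$.
\end{proof}

\section{Applying the bounds at all times}\label{apply}

It remains to fill the gaps between the times $t_j$. Put $R_1=N-N_1$ and $R_2=N-N_1-N_2$.

\begin{lem}\label{between}
Typically, for every relevant $j$ and $i=1,2$, we have $N(t_{j+1})\le3N(t_j)$ and
\begin{align*}
R_i(t)&\le3R_i(t_j)+6dhN(t_j)&&\text{for }t\in[t_j,t_{j+1}],\\
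N_3(t)&\ge\tfrac12hN_1(t_j)-\tfrac1{10}hN(t_j)&&\text{for }t\in[t_{j+1},t_{j+2}].
\end{align*}
\end{lem}

\begin{proof}
For each $j\le J$ we apply \eqref{cheb}, with $T=t_j$ and $u\le2h$, to a bounded number of counts. For relevant $j$ we have $N(t_j)\ge e^{L/2}$, so each error is at most $hN(t_j)/10$. It is therefore enough to bound conditional means.

The conditional mean of $N(t_{j+1})$ is at most $eN(t_j)$.

Next, count the particles at time $t_{j+1}$ whose paths do not rest throughout $[t_j,t_{j+1}]$ at one of the $i$ sites most populated at time $t_j$. Since particles never die, this count bounds $R_i$ on the whole interval. Its conditional mean is at most $e(R_i(t_j)+2dhN(t_j))$.

Finally, let $x$ be the most populated site at time $t_j$, and let $z$ be one of the $2d+1\ge3$ sites of $B(x,1)$. Each particle at $x$ is at $z$ throughout $[t_{j+1},t_{j+2}]$ with probability at least $he^{-4dh}\ge h/2$.
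\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Work on the typical events above, and let $j$ be relevant. By Proposition~\ref{notie}, all but the two largest of the numbers $F_y(t_j)$ are at most $N(t_j)/\Gamma$. Proposition~\ref{settled} then gives
\[R_2(t_j)\le(4d/g+\#\Pi/\Gamma)N(t_j)\le5dN(t_j)/g.\]
In particular $N_1(t_j)\ge N(t_j)/3$.

If $t\in[\sigma(L),\sigma(2L)]$ and $t_j\le t<t_{j+1}$, then both $j-1$ and $j$ are relevant. So by Lemma~\ref{between}, typically
\begin{equation}\label{key}
\frac1{135A}\le\frac{R_2(t)}{N(t)}\le\frac{21d}g\qquad\text{for all }t\in[\sigma(L),\sigma(2L)].
\end{equation}
The same argument gives
\begin{equation}\label{keyone}
R_1(t)\le21dN(t)/g,
\end{equation}
unless the two peaks with the largest values of $F_y(t_j)$ are tied at time $t_j$. By Lemma~\ref{apriori}(i), the truncated and original systems typically agree up to time $\sigma(2L)$. These conclusions therefore hold for the original system.

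\emph{Part (i).} Let $L$ run through the powers of $2$. By the Borel--Cantelli lemma, almost surely the typical events hold for all large $L$. Since $\sigma(L)\uparrow\zeta$ and $g\to\infty$, \eqref{key} gives the first limit. It follows that $\liminf N_1/N\ge1/2$.

Suppose that this inequality were strict. Occupation numbers change by at most one at a time, so one fixed site would eventually hold more than half of the population. By Proposition~\ref{settled} that site would be a peak for every large $L$. This is impossible because $a\to\infty$.

\emph{Part (iii).} Here $A=L^{(1+2\eps)d/\alpha}$ and $g\ge a=L^{(1-5\eps)d/\alpha}$. Since $\eps$ can be arbitrarily small, \eqref{key} gives the exponent. If $\alpha\ge d$, then $\zeta=\infty$ by Lemma~\ref{noexp}. If $\alpha<d$ and $\eps$ is small, the bounds $\sigma(2L)-\sigma(L)\le3L/a$ from Lemma~\ref{apriori}(ii) are summable over powers of $2$, so $\zeta<\infty$.

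\emph{Part (ii).} For deterministic $t$, the last $t_j\le t$ is a function of $\tau$. Apply Lemma~\ref{anti} at this time with $m=F_z^{\{y\}}(t_j)$. It shows that two given peaks satisfy $z\prec y$ and are tied with probability at most $L^{-3/5}$. Hence the probability that $t\in[\sigma(L),\sigma(2L)]$ and \eqref{keyone} fails is $O(L^{-c})$, uniformly in $t$. Summing over powers of $2$ from a large $L_0$ onwards,
\[\P\big(t<\zeta,\ R_1(t)>\delta N(t)\big)\le\P(t<\sigma(L_0))+O(L_0^{-c}).\]
Let $t\to\infty$ and then $L_0\to\infty$.

For the statement about $T_n$, take $L=\log n$ and let $t_j\le T_n<t_{j+1}$. Typically $n/3\le N(t_j)\le n$ and $\max_yF_y(t_j)\ge n/9$. If \eqref{keyone} fails at $T_n$, there are therefore peaks $z\prec y$ such that $F_y(t_j)$ and $F_z^{\{y\}}(t_j)$ both lie in $[n/(9\Gamma),n]$.

For each pair of distinct peaks $(y,z)$, let $i$ be the first index with $F_z^{\{y\}}(t_i)\ge n/(9\Gamma)$. Given $\Pi$, the time $t_i$ is $\G_y$-measurable, and given $\xi$ it is a stopping time. By Lemma~\ref{grow}(i) with $D=\{z\}$, typically
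\[N(t_i+u)\ge\frac n{18\Gamma}\,e^{(a-2d)u}\]
for all $u\ge0$ and all pairs with $i<\infty$. For the pair found above this forces $0\le j-i\le L^{1/30}$. Now apply Lemma~\ref{anti} with $m=n$ at the times $t_i+lh$, $0\le l\le L^{1/30}$. On the typical events, \eqref{keyone} fails at $T_n$ with probability at most $L^{1/30-3/5+C\eps}$, which tends to $0$.
\end{proof}

\section{For lighter tails, finitely many sites are not enough}\label{light}

We return to the original potential and assume only the hypothesis of Theorem~\ref{converse}. We show that the population grows faster than any $K$ sites could sustain. For finitely supported $f\ge0$ with $\|f\|_2=1$, put
\[\mathcal I(f)=\langle f,\Delta f\rangle+\rho\sum_xf(x)^2\log f(x)^2.\]
This is the functional of G\"artner and Molchanov~\cite{GM98}. Let $\mathcal I_K$ be its maximum over functions supported in a connected set of at most $K$ sites. The maximum is attained, by compactness and translation invariance.

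Let $f_0$ be a maximizer, and let $x$ be a site outside its support but adjacent to it. Passing to $f=\sqrt{1-\eta^2}f_0+\eta\mathbf 1_{\{x\}}$ gains a term of order $\eta$ and loses $O(\eta^2\log(1/\eta))$. We can therefore fix a finitely supported $f$ with $\mathcal I(f)>\mathcal I_K$.

\begin{proof}[Proof of Theorem~\ref{converse}]
Lemma~\ref{noexp} gives $\zeta=\infty$. We now use $L$ as a time horizon, and allow $C$ to depend on $K$ and $f$. We have $q_1=O(\log\log L)$. By \eqref{quant}, $q_\beta-q_1\to\rho\log\beta$ locally uniformly in $\beta>0$.

\emph{Sets of $K$ sites.} The variables $\Lambda(\xi(x))$ have tails bounded by $Ce^{-u}$. By a union bound, typically every connected $S\subset B$ with $\#S\le K$ satisfies
\[\sum_{x\in S}\Lambda(\xi(x))\le(1+2\eps)d\log L.\]
Put $\beta_x=\eps+\Lambda(\xi(x))/(d\log L)$. Then $\sum_{x\in S}\beta_x\le1+C\eps$ and $\xi(x)\le q_{\beta_x}\le q_1+\rho\log\beta_x+\eps$. For a unit vector $\psi$ on $S$, Jensen's inequality gives
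\[\sum_x\psi(x)^2\log\beta_x\le\sum_x\psi(x)^2\log\psi(x)^2+C\eps.\]
Treating connected components separately, we obtain
\begin{equation}\label{small}
\lambda(S)\le q_1+\mathcal I_K+C\eps\qquad\text{for all }S\subset B\text{ with }\#S\le K.
\end{equation}
In particular $\xi\le q_1+C$ on $B$. Given this, a particle leaves $B$ by time $L$ with probability at most $\exp((q_1+C)L-L^{1+\eps})$, so typically none does.

\emph{Growth.} Consider a translate $D=z+\operatorname{supp}f$. The probability that $\xi(z+x)>q_{(1-3\eps)f(x)^2}$ for all $x\in\operatorname{supp}f$ is $L^{-(1-3\eps)d}$. So typically $B(0,L^{1-2\eps})$ contains such a translate, and it satisfies $\lambda(D)\ge q_1+\mathcal I(f)-C\eps$.

Let $u=L^{1-\eps}$. By Lemma~\ref{local}, typically $N(0,u)\ge e^u$. By \eqref{run}, typically at least $L$ particles are then at a maximum of the principal eigenfunction of $D$ at time $u+1$. Writing $\Phi(t)=\sum_xN(x,t)^2$, Lemma~\ref{grow}(i) shows that typically
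\begin{equation}\label{fast}
\log\Phi(L)\ge2(q_1+\mathcal I(f)-C\eps)L.
\end{equation}

\emph{Comparison.} Put
\[Q(t)=\frac{\langle N(\cdot,t),(\Delta+\xi-q_1)N(\cdot,t)\rangle}{\Phi(t)}.\]
Summing over births and jumps, the generator $\mathcal L$ of the system satisfies
\[\frac{\mathcal L\Phi}\Phi(t)=2(q_1+Q(t))+\frac1{\Phi(t)}\sum_x(\xi(x)+4d)N(x,t).\]
Typically the last term is at most $(q_1+C)\min\{1,\#B/N(t)\}$ for $t\le L$. Since $N(t)\ge e^u$ for $t\ge u$, its integral over $[0,L]$ is $o(L)$. The process $\Phi(t)\exp(-\int_0^t\mathcal L\Phi/\Phi)$ is a non-negative local martingale started from $1$, so typically it stays below $L$. Together with \eqref{fast}, this gives
\begin{equation}\label{average}
\int_0^LQ(t)\,dt\ge(\mathcal I(f)-C\eps)L.
\end{equation}

On the other hand, $Q(t)\le C$ for all $t\le L$. Suppose that a set $S$ of $K$ sites holds at least a fraction $1-\delta\ge1/2$ of the particles at time $t$. Then the restriction of $N(\cdot,t)$ to $S^c$ has $\ell^2$-norm at most $\delta N(t)\le C\delta\,\Phi(t)^{1/2}$. As $\Delta$ is bounded and $\xi-q_1\le C$ on $B$, \eqref{small} yields
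\[Q(t)\le\mathcal I_K+C\eps+C\delta.\]
Since $\mathcal I(f)>\mathcal I_K$, for small $\eps$ and $\delta$ this is compatible with \eqref{average} only if there is no such $S$ on a subset of $[0,L]$ of measure at least $2\delta L$.

The Borel--Cantelli lemma along powers of $2$ gives the statement about lower density. The last assertion of the theorem follows from Fatou's lemma and Fubini's theorem.
\end{proof}

\end{document}
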